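# Ramsey Goodness of Cubes with Polynomial Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of Burr and Erdős, Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan proved that the hypercube $Q_n$ is $H$-good for every fixed graph $H$ and all large $n$. We show that $Q_n$ is $H$-good for every $H$ with at most $n^c$ vertices, where $c>0$ is an absolute constant. In particular, $r(K_s,Q_n)=(s-1)(2^n-1)+1$ for all $2\le s\le n^c$. This formula fails for $s=200n$, so the goodness threshold of the cube is polynomial. The proof combines the greedy multipartite method of Fox, He and Wigderson with a new degree condition for containing a cube.

## 1 Introduction

Given graphs $H$ and $F$, the *Ramsey number* $r(H,F)$ is the least $N$ such that the complement of every $H$-free graph on $N$ vertices contains $F$. Let $\sigma(H)$ be the smallest possible size of a color class in a proper $\chi(H)$-coloring of $H$. If $F$ is connected and $|F|\ge\sigma(H)$, then a complete multipartite construction of Burr [2] gives
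$$r(H,F)\ge(\chi(H)-1)(|F|-1)+\sigma(H).\tag{1}$$
When equality holds, $F$ is called *$H$-good*.

Burr and Erdős [3] asked whether various sparse graphs are good with respect to cliques. After the work of Nikiforov and Rousseau [13], the question that remained concerned the hypercube $Q_n$. Conlon, Fox, Lee and Sudakov [4] showed that $r(K_s,Q_n)=O_s(2^n)$. Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan [6] then proved that $Q_n$ is $H$-good for every fixed $H$, once $n$ is large.

This leaves open how large $H$ may be in terms of $n$. The corresponding question has been studied closely for powers of paths, trees and cycles [1, 9, 11]. For cubes, as far as we know, the only available dependence is that implicit in [6], which we understand to be of tower type. The recent linear bound on $r(Q_n,Q_n)$ [14] concerns the diagonal problem instead. Our main result shows that the true dependence is polynomial.

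**Theorem 1.1.** *There is an absolute constant $c>0$ such that, for every graph $H$ with at least one edge and at most $n^c$ vertices,*
$$r(H,Q_n)=(\chi(H)-1)(2^n-1)+\sigma(H).$$

This is best possible apart from the value of $c$, which we do not determine. Indeed, take a random graph on $4^n/2$ vertices with edge probability $15/16$. It has $o(1)$ copies of $K_{200n}$ in expectation, and its complement has at most $(4^n/2)^{2^n}16^{-n2^{n-1}}=2^{-2^n}$ copies of $Q_n$ in expectation. So $r(K_{200n},Q_n)>4^n/2$ for large $n$.

We follow the strategy that Fox, He and Wigderson [7] introduced for books. They grow a small complete multipartite subgraph one part at a time, and then sort all other vertices by their adjacency to it. This replaces the regularity lemma. Their process loses a factor in the part sizes with each new part, which would be too expensive here. We avoid the loss by discarding and regrowing any part that becomes small.

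The process can run because a graph whose complement has no cube must have large degrees. That is the content of our second result.

**Theorem 1.2.** *Let $n$ be sufficiently large and $q=\lfloor n^{1/2000}\rfloor$. Let $G$ be a graph on at most $q2^n$ vertices with no independent set of size $q$. If at least $2^n/q$ vertices of $G$ have degree at least $(1+1/q)2^n$, then $G$ contains $Q_n$.*

Several ingredients come from earlier work. Placing pieces of the cube in nearly complete sets is the approach of [4, 6], and [6] also cuts the cube along its layers. We use dependent random choice [8], with moment estimates in the spirit of Lee [10] and sets that shrink with the level, as in Morawski and Wigderson [12]. We also use the local lemma for random injections, going back to Erdős and Spencer [5], and the swapping argument of Sauer and Spencer [15].

**Organization.** Section 2 deduces Theorem 1.1 from Theorem 1.2, which is proved in Section 3. Section 4 lists some open problems.

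**Notation and terminology.** Throughout, $n$ is large, $q=\lfloor n^{1/2000}\rfloor$, and logarithms are to base 2. We write $d(v,U)$ for the fraction of $U$ adjacent to $v$. A set $U$ is *$\varepsilon$-sparse* if $d(v,U)\le\varepsilon$ for all $v\in U$, and is an *$\varepsilon$-clique* if it is $\varepsilon$-sparse in the complement. A vertex of $Q_n$ is *odd* or *even* according to its number of ones. We freely use the theorems of Turán and Hall and the inequalities of Chernoff, Hoeffding and McDiarmid.

## 2 Ramsey goodness of cubes

Let $H$ have $h\le n^c$ vertices, and put $p=\chi(H)\ge2$ and $\sigma=\sigma(H)$. Since $h\ge2$, taking $c$ small ensures that $n$ is large and $q\ge(h\log n)^{100}$. Set
$$N=(p-1)(2^n-1)+\sigma,\qquad t=\lceil\sqrt q\rceil,\qquad\varepsilon=q^{-1/3}.$$
Throughout this section, $\Gamma$ is an $H$-free graph on $N$ vertices whose complement has no $Q_n$. We seek a contradiction.

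We first find a complete $(p-1)$-partite subgraph with parts of size about $t$. It sorts nearly all vertices into $p-1$ sparse sets of size about $2^n$. Finally, we enlarge one of these sets until its complement contains a cube. We begin with a standard observation.

**Lemma 2.1.** *Let $0<\alpha<1$. In a $K_s$-free graph, every nonempty set $U$ has an $\alpha$-sparse subset of size at least $\alpha^s|U|$.*

*Proof.* While some $v\in U$ has $d(v,U)>\alpha$, replace $U$ by the neighborhood of $v$ in $U$. The chosen vertices form a clique, so there are fewer than $s$ steps. ∎

As $\Gamma$ is $K_h$-free, Theorem 1.2 applies to $\overline\Gamma$. It gives a set $W$ of at least $N-2^n/q$ vertices, each with at most $(1+2/q)2^n$ non-neighbors in $\Gamma$, counting itself.

**Lemma 2.2.** *$\Gamma[W]$ contains a complete $(p-1)$-partite subgraph whose parts $T_1,\dots,T_{p-1}$ satisfy $t/(4p)\le|T_i|\le t$.*

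*Proof.* Suppose that $T_1,\dots,T_r\subseteq W$ are nonempty, have size at most $t$, and span a complete $r$-partite subgraph, where $0\le r\le p-2$. Any $r$ vertices of $W$ have at least
$$|W|-(p-2)(1+2/q)2^n\ge N/(2p)$$
common neighbors in $W$. Averaging over transversals gives $\sum_{v\in W}\prod_i d(v,T_i)\ge N/(2p)$. Hence at least $N/(4p)\ge t2^{pt}$ vertices $v\in W$ satisfy $\prod_i d(v,T_i)\ge1/(4p)$.

Some $t$ of these vertices have the same neighborhood in $\bigcup T_i$. They form a new part, once we shrink each old part to that neighborhood. The product of the sizes of the old parts falls by a factor of at most $4p$.

Iterating, we obtain a complete $(p-1)$-partite subgraph with nonempty parts of size at most $t$. Choose one that maximizes the product of the part sizes. If a part had size less than $t/(4p)$, then deleting it and applying the step above would increase the product. ∎

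Next we sort the vertices by their adjacency to this subgraph.

**Lemma 2.3.** *There are disjoint $n^{-2}$-sparse sets $V_1,\dots,V_{p-1}\subseteq W$, each of size $(1\pm\varepsilon)2^n$, which cover all but at most $\varepsilon2^n$ vertices of $\Gamma$.*

*Proof.* At most $h2^{pt}$ vertices have at least $h$ neighbors in every $T_i$. Otherwise $h$ of them have the same neighborhood in $\bigcup T_i$, and $\Gamma$ contains $H$. Partition the other vertices into $U_1,\dots,U_{p-1}$, so that each vertex of $U_i$ has fewer than $h$ neighbors in $T_i$.

Put $\delta=4ph/t$ and $f_i(v)=1-d(v,T_i)$. Then $f_i\ge1-\delta$ on $U_i$, while $\sum_vf_i(v)\le(1+2/q)2^n$ because $T_i\subseteq W$. Therefore $|U_i|\le(1+2\delta)2^n$, and
$$\sum_i\sum_{v\in U_i}\sum_{j\ne i}f_j(v)\le(1+3/q)N-(1-\delta)(N-h2^{pt})\le2\delta N.$$
Let $U_i'$ consist of those $v\in U_i\cap W$ with $\sum_{j\ne i}f_j(v)\le1/(4h)$. These sets cover all but $9h\delta N$ vertices.

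Any $2h$ vertices of $U_i'$ have at least $|T_j|/2\ge h$ common neighbors in each $T_j$ with $j\neq i$. Thus $\Gamma[U_i']$ is $K_{h,h}$-free, and by the Kővári–Sós–Turán theorem it has $O(2^{2n-n/h})$ edges. Form $V_i$ by deleting the at most $\delta2^n$ vertices of degree greater than $2^{n-1}/n^2$ in $\Gamma[U_i']$.

At most $10h^2\delta2^n$ vertices are now uncovered. The upper bounds on the other $|U_j|$ then give $|V_i|\ge(1-13h^2\delta)2^n$. Since $13h^2\delta\le\varepsilon$, the lemma follows. ∎

Our last lemma absorbs the uncovered vertices.

**Lemma 2.4.** *Let $V_0$ be an $n^{-2}$-sparse set of size $(1\pm\varepsilon)2^n$. Let $L$ be a disjoint set of at most $\varepsilon2^n$ vertices, each with $d(v,V_0)\le1-1/(2h)$. If $|V_0|+|L|\ge2^n$, then $\overline\Gamma$ contains $Q_n$.*

*Proof.* Let $\ell=\lceil5h\log n\rceil$. By Lemma 2.1, any $2^n/n^3$ vertices include an $n^{-2}$-sparse set of size at least $2^{n-\ell+1}$. The cube $Q_{n-\ell}$ embeds greedily in the complement of such a set. So $L$ splits into at most $\varepsilon2^\ell$ copies of $Q_{n-\ell}$ in $\overline\Gamma$ and fewer than $2^n/n^3$ single vertices.

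For $j\ge2$, a greedy choice gives $2^{j-3}/j^2$ vertices of $Q_j$ at pairwise distance at least 3, with any prescribed first three coordinates. Use $j=\ell$ and the prefix $000$ to choose subcubes for the copies. Use $j=n$ and the prefix $111$ to choose positions for the single vertices.

This embeds a set $D\subseteq V(Q_n)$ onto $L$, and every vertex outside $D$ has at most one neighbor in $D$. The set $D'$ of those having one satisfies
$$|D'|\le\ell\varepsilon2^n+2^n/n^2\le2^n/(20h).$$
Embed $D'$ greedily in $V_0$. At each step there are at least $|V_0|/(2h)-|V_0|/n-|D'|>0$ choices.

Let $R$ be the rest of the cube. Extend our map injectively to $\phi$, with $\phi(R)\subseteq V_0$, so that as few edges as possible are sent to edges of $\Gamma$. If such an edge exists, it has an end $x\in R$.

All neighbors of vertices of $R$ are sent into $V_0$. So at most $|V_0|/n$ vertices $x'\in R$ have $\phi(x')$ adjacent in $\Gamma$ to the image of a neighbor of $x$. Likewise, at most $|V_0|/n$ vertices $x'\in R$ have a neighbor whose image is adjacent to $\phi(x)$. Since $|R|\ge2^{n-1}$, some $x'\in R$ at distance at least 2 from $x$ has neither property. Swapping $\phi(x)$ and $\phi(x')$ contradicts minimality. ∎

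*Proof of Theorem 1.1.* By (1), it suffices to show that $\Gamma$ cannot exist. Take $V_1,\dots,V_{p-1}$ from Lemma 2.3. A vertex of $V_i$ lies in $W$ and is non-adjacent to almost all of $V_i$. It therefore has at most $3\varepsilon2^n$ non-neighbors outside $V_i$.

Suppose that some $\sigma$ vertices each satisfy $d(v,V_i)>1-1/(2h)$ for all $i$. Their common neighborhood contains half of each $V_i$. Use them as a smallest color class of $H$, and embed the other classes greedily in $V_1,\dots,V_{p-1}$. This succeeds because $3h\varepsilon<1/10$, a contradiction.

Hence all but $\sigma-1$ of the uncovered vertices can be placed in sets $L_i$ on which $d(v,V_i)\le1-1/(2h)$. Now $\sum_i(|V_i|+|L_i|)\ge(p-1)(2^n-1)+1$, so $|V_i|+|L_i|\ge2^n$ for some $i$. Lemma 2.4 gives the final contradiction. ∎

## 3 Proof of Theorem 1.2

In this section $G$ is as in Theorem 1.2, with vertex set $V$ of size $N$. Thus $2^n\le N\le q2^n$, and adjacency now refers to $G$.

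We cover most of $V$ by small, nearly complete *clusters*, and set aside a larger, less complete *hub*. We cut the cube into cells separated by thin walls, which meet like the faces of a $k$-dimensional cube. A random homomorphism from these faces to $G$ assigns a cluster to each cell and wall. The rare places where this goes wrong are sent to the hub. We then embed the vertices near the walls, and finish greedily.

### 3.1 An embedding lemma

The first lemma turns a random placement of the odd vertices into an embedding. Let $Q$ be an induced subgraph of $Q_n$. Suppose its odd vertices are partitioned into *groups* $I_a$ of size at least $2^{0.9n}$, each with a nonempty target set $Z_a\subseteq V$. Let $\phi_0$ send each $x\in I_a$ to an independent uniform vertex of $Z_a$.

For each even vertex $w$ of $Q$ and each map $\phi\colon N_Q(w)\to V$, suppose we are given a set $C_w(\phi)$ of common neighbors of the image. We require it to be empty or of size at least $2^{-n/100}N$. Put $\kappa_w(z)=1/|C_w|$ for $z\in C_w$, and $\kappa_w(z)=0$ otherwise.

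**Lemma 3.1.** *Suppose that under $\phi_0$, for every even $w$ and every $z\in V$,*
$$\Pr[C_w=\emptyset]\le n^{-50},\qquad\sum_{x\text{ odd}}\Pr[\phi_0(x)=z]\le10^{-3},\qquad\sum_{w\text{ even}}\mathbb E\,\kappa_w(z)\le10^{-3}.$$
*Then there is an embedding $\phi$ of $Q$ in $G$ with $\phi(I_a)\subseteq Z_a$ for all $a$ and $\phi(w)\in C_w(\phi)$ for all even $w$.*

*Proof.* **Disjoint targets.** Independently for each $z$, put $z$ in at most one set $Z_a'$, choosing each $a$ with $z\in Z_a$ with probability $2|I_a|/|Z_a|$. These probabilities sum to at most $2\cdot10^{-3}$. By Chernoff's bound, with high probability $|Z_a'|=(1\pm n^{-2})2|I_a|$ for all $a$, and each of the at most $2^nN^n$ sets $C_w(\phi)$ has at least half its vertices outside $\bigcup Z_a'$. Define $\phi_1$ like $\phi_0$, using the sets $Z_a'$.

Let $f$ be a $[0,1]$-valued function of the restriction of a map to some $N_Q(w)$. Let $\tilde f$ be the sum of $f$ over injective maps into the sets $Z_a'$, with a weight $1/\max(|Z_a'|,2|I_a|)$ for each vertex of $N_Q(w)\cap I_a$. The mean of $\tilde f$ is at most $\mathbb Ef(\phi_0)$. Changing the choice of one $z$ changes $\tilde f$ by at most $n2^{-0.9n}$.

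By McDiarmid's inequality, $\tilde f\le\mathbb Ef(\phi_0)+2^{-n/8}$ except with probability $\exp(-2^{n/2})$. Together with the bounds on $|Z_a'|$, this gives
$$\mathbb Ef(\phi_1)\le2\,\mathbb Ef(\phi_0)+2^{-n/10}.$$
Apply this to all the functions $\mathbf 1[C_w=\emptyset]$ and $2^{-n/100}N\kappa_w(z)$. We may then fix the $Z_a'$ so that, under $\phi_1$, we have $\Pr[C_w=\emptyset]\le3n^{-50}$ and $\sum_w\mathbb E\kappa_w(z)\le3\cdot10^{-3}$.

Delete from $Z_a'$ each $z$ for which
$$\sum_{x\in I_a}\sum_{w\in N_Q(x)}\Pr[\phi_1(x)=z,\ C_w=\emptyset]>n^{-40}.$$
At most $3n^{-9}|I_a|$ vertices are deleted. Call the remaining set $Z_a''$, and define $\phi_2$ using these sets. The probability of any assignment to at most $n$ vertices is at most twice as large under $\phi_2$ as under $\phi_1$.

**Avoiding empty sets.** Let $\phi$ be a uniformly random injection with $\phi(I_a)\subseteq Z_a''$ for all $a$. A *partial map* is a restriction $M$ of such an injection. If $|M|\le2n^2$, then $\Pr[\phi\supseteq M]\le2\Pr[\phi_2\supseteq M]$.

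Call $M$ *bad* if its domain is some $N_Q(w)$ and $C_w(M)=\emptyset$. The bad maps with a given vertex in their domain have total probability at most $n^{-30}$. By the deletion step, so do those with a given vertex in their image.

For a family $\mathcal S$ of bad maps, let $A(\mathcal S)$ be the event that $\phi$ extends none of them. We show by induction on $|\mathcal S|$ that $A(\mathcal S)$ has positive probability and that
$$\Pr[\phi\supseteq M\mid A(\mathcal S)]\le2\Pr[\phi\supseteq M]\qquad\text{whenever }|M|\le2n^2.\tag{2}$$
Positivity follows by removing one member of $\mathcal S$ and applying (2) to it. To prove (2), let $\mathcal S_0$ consist of the members of $\mathcal S$ that share no domain or image vertex with $M$.

Given a partial map $M'$ with the same domain as $M$, take a permutation $g$ preserving each $Z_a''$, with $g\circ M=M'$, that fixes all vertices outside the two images. It sends $\operatorname{im}M'\setminus\operatorname{im}M$ into $\operatorname{im}M$. Consequently, if $\phi\supseteq M$ and $g\circ\phi$ extends a member of $\mathcal S_0$, then $\phi$ extends that member too. So $\phi\mapsto g\circ\phi$ injects $A(\mathcal S_0)\cap\{\phi\supseteq M\}$ into $A(\mathcal S_0)\cap\{\phi\supseteq M'\}$. Averaging over $M'$ gives
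$$\Pr[\phi\supseteq M\mid A(\mathcal S_0)]\le\Pr[\phi\supseteq M].$$
If $\mathcal S_0\ne\mathcal S$, induction gives $\Pr[A(\mathcal S)\mid A(\mathcal S_0)]\ge1-4|M|n^{-30}\ge1/2$. This proves (2).

**The even vertices.** Condition on $\phi$ extending no bad map. Fix $z$, and expand $(\sum_w\kappa_w(z))^{2n}$ as a sum over sequences $w_1,\dots,w_{2n}$. Call $w_i$ *fresh* if it is at distance more than 2 in $Q_n$ from all earlier terms.

A term that is not fresh has at most $2n^3$ possible values and contributes a factor of at most $2^{-0.99n}$. The fresh terms have disjoint neighborhoods. By (2), the expected product of their factors is at most 4 times the product of the expectations under $\phi_2$. Hence
$$\mathbb E\Big(\sum_w\kappa_w(z)\Big)^{2n}\le4\big(6\cdot10^{-3}+2n^32^{-0.99n}\big)^{2n}\le4\cdot100^{-2n}.$$
By Markov's inequality and a union bound, some outcome has $\sum_w\kappa_w(z)\le1/2$ for every $z$.

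Each $\kappa_w$ gives mass at least $1/2$ to $C_w\setminus\bigcup Z_a'$. These sets therefore satisfy Hall's condition, and distinct representatives complete the embedding. ∎

### 3.2 Cutting the cube

Set
$$J=q^3,\qquad k=q^{14},\qquad m=2q^{600},\qquad\eta=18k/\sqrt m\le q^{-280}.$$
A *face* is a vector in $\{-,0,+\}^k$. Its *dimension* is its number of zeros, and a *corner* is a face of dimension 0. Write $F\le R$ if $F$ arises from $R$ by changing some zeros to signs. If exactly one zero is changed, $F$ is a *facet* of $R$. An $i$-dimensional face has $2i$ facets and $3^i$ subfaces.

Split the first $km$ coordinates of $Q_n$ into $k$ blocks of size $m$. Let $\delta_j(x)$ be the number of ones of $x$ in block $j$, minus $m/2$. For $0\le r\le3$, let $F_r(x)$ be the face whose $j$th entry is $0$ if $|\delta_j(x)|\le r$, and the sign of $\delta_j(x)$ otherwise. Then $F_0(x)\le\dots\le F_3(x)$. Along an edge of $Q_n$, at most one of these four faces changes.

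Let $\mathcal D$ be a family of faces of dimension at most $J$, closed under taking subfaces; we choose it later. Writing $F=F_0(x)$, we give $x$ one of three formal labels, called its *site*:

- the *hub site* $F^*$, if $F_2(x)\notin\mathcal D$;
- the *bulk site* $F^\circ$, if $F_2(x)\in\mathcal D$ and $F_3(x)$ is a corner;
- the *ordinary site* $F$, otherwise.

An edge of $Q_n$ is *crossing* if its ends have different sites, not both of them hub sites. A vertex is *active* if it has an ordinary site or lies on a crossing edge.

For a face $R$, the *skeleton* $S(R)$ is the following graph on sites. Each $F\le R$ is joined to its facets and to $F^*$. If $R$ is a corner, it is also joined to $R^\circ$. For $R$ of dimension $i$, put
$$\omega(R)=\begin{cases}\eta\,2^{n-k}&\text{if }i=0,\\(\eta/k)^i\,2^{n-k}&\text{if }i\ge1.\end{cases}$$
The sum of $\omega(R)$ over all $i$-dimensional faces is at most $\eta^{\max(i,1)}2^n$.

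**Lemma 3.2.**

(a) *The ends of a crossing edge have the same value $R$ of $F_1$, and their sites are adjacent in $S(R)$.*

(b) *Every active vertex has $F_1(x)\in\mathcal D$, and at most $\omega(R)$ active vertices have $F_1(x)=R$.*

(c) *At most $2^{n-k}$ vertices have any given bulk site, and at most $2^{n-J}$ vertices have $\dim F_2(x)>J$.*

*Proof.* A change in $F_1$ does not affect the site. If $F_0$ changes along a crossing edge, both ends are ordinary, and one site is a facet of the other. If $F_2$ changes, then $F_3$ is not a corner, so the sites are $F$ and $F^*$. If $F_3$ changes, the sites are $F$ and $F^\circ$, where $F=F_1$ is a corner. This proves (a). Every crossing edge has an ordinary end, which gives the first part of (b).

For a uniform $x$, the blocks are independent. Each sign has probability at most $1/2$, and $\Pr[|\delta_j(x)|\le4]\le9/\sqrt m$. So if $\dim R\ge1$, at most $\omega(R)$ vertices have $F_r(x)=R$, for each $r$. Every active vertex has $|\delta_j(x)|\le4$ for some $j$, which gives (b) for corners. Part (c) follows from the same estimates. ∎

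### 3.3 Assigning clusters

We first prepare the host graph.

**Lemma 3.3.** *There are a $2^{-q}$-clique $Y$ of size at least $2^{-2q^2}N$, called the hub, and disjoint $2^{-q^{10}}$-cliques outside $Y$, called clusters, each of size at least $2^{-q^{12}}N$. Their union $V'$ (excluding $Y$) contains a nonempty set $A$, each vertex of which has at least*

- *$q^{-5}N$ neighbors in $A$,*
- *$q^{-5}|Y|$ neighbors in $Y$, and*
- *$(1+\frac1{2q})2^n$ neighbors in $V'$.*

*Proof.* By Turán's theorem, every set $U$ with $|U|\ge q^2$ contains a subgraph of minimum degree at least $|U|/(2q)$. So the vertices of degree at least $(1+1/q)2^n$ include a set $A_1$ inducing minimum degree at least $N/(2q^3)$.

Apply Lemma 2.1 to $\overline G$ to find $Y$ inside a subset of $A_1$ of size $\lceil N/q^5\rceil$. Apply it repeatedly outside $Y$ to remove clusters until fewer than $N/q^5$ vertices remain.

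By averaging, at least $N/(4q^3)$ vertices of $A_1$ have at least $|Y|/(4q^3)$ neighbors in $Y$. At least $N/(5q^3)$ of them lie in $V'$. Let $A$ be a subset of these inducing minimum degree at least $N/(10q^4)$. ∎

Put $\pi=q^{-5}$ and $V_J=A$. We construct $V_{J-1},\dots,V_0\subseteq A$ in turn, with $|V_i|\ge\pi^{4i+9}N$. Given $V_i$, choose $t=4i+4$ independent uniform vertices of $V_i$, and let $V_{i-1}$ be their common neighborhood in $A$. For $\mathbf z\in V_{i-1}^{2i}$, let $\Delta(\mathbf z)$ be $N$ divided by the number of common neighbors of $\mathbf z$ in $V_i$. This number is positive, as it counts the chosen vertices.

Convexity gives $\mathbb E|V_{i-1}|\ge\pi^tN$, so $|V_{i-1}|\ge\pi^tN/2$ with probability at least $\pi^t/2$. A tuple with $b>0$ common neighbors in $V_i$ lies in $V_{i-1}^{2i}$ with probability at most $(b/|V_i|)^t$. Hence $\mathbb E\sum_{\mathbf z}\Delta(\mathbf z)^t\le N^{2i}(N/|V_i|)^t$. We can therefore fix $V_{i-1}$ of the required size with
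$$N^{-2i}\sum_{\mathbf z\in V_{i-1}^{2i}}\Delta(\mathbf z)^{4i+4}\le B_i:=\pi^{-(4i+4)(4i+11)}.\tag{3}$$

Now define a random map $\psi$ on the bulk sites and the ordinary sites of dimension at most $J$, working upwards in dimension with fresh randomness at each site.

- A corner is sent to a uniform vertex of $V_0$.
- An $i$-dimensional face is sent to a uniform common neighbor in $V_i$ of the images of its facets.
- A bulk site $F^\circ$ is sent to a uniform neighbor of $\psi(F)$ in $V'$.

Let $\Delta_a$ be $N$ divided by the number of choices for $\psi(a)$. For a bulk site, $\Delta_a\le q$.

**Lemma 3.4.** *If $F$ has dimension $i\le J$, then $\mathbb E\Delta_F\le q^{110(i+1)}$. In particular, $\Pr[\psi(F)=z]\le q^{110(i+1)}/N$ for every $z$.*

*Proof.* Let $M_i=\mathbb E\Delta_F^{2i+2}$, which depends only on $i$. We show that $M_i\le B_i$. For $i=0$, this follows from $|V_0|\ge\pi^9N$.

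For $i\ge1$, condition on the images of all faces of dimension at most $i-2$. The images of the $2i$ facets $F'$ of $F$ are then independent. Their joint density with respect to the uniform measure on $V^{2i}$ has squared $L^2$ norm $\prod\Delta_{F'}$. By the Cauchy–Schwarz inequality, (3), and the AM–GM inequality,
$$M_i\le\mathbb E\Big(B_i\prod\Delta_{F'}\Big)^{1/2}\le(B_iM_{i-1})^{1/2}\le B_i.$$
Thus $\mathbb E\Delta_F\le B_i^{1/(2i+2)}=\pi^{-(8i+22)}$, which suffices. ∎

The *home* $X_a$ of a site $a$ is the cluster containing $\psi(a)$, or $Y$ if $a$ is a hub site. A vertex of $Q_n$ has the home of its site. The ends of a non-crossing edge thus have the same home. We will retain only these homes, so we next show that they say little about $\psi$.

Fix $R$ of dimension $i\le J$. Let $\psi_R$ be the restriction of $\psi$ to the at most $2\cdot3^i$ non-hub sites of $S(R)$. Its density with respect to the uniform measure is $\prod_ag_a$, where $g_a=\Delta_a$ if $\psi(a)$ is one of the permitted choices, and $g_a=0$ otherwise.

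Let $b_a$ be the product of the at most $J+1$ factors that involve $\psi(a)$. Let $\bar b_a$ be its average as $\psi(a)$ ranges over its cluster, with the other values fixed. Call $\psi_R$ *typical* if $b_a\le2^{q^9}\bar b_a$ for every $a$.

**Lemma 3.5.** *The map $\psi_R$ is typical with probability at least $1-2^{-q^5/2}$.*

*Proof.* Put $\Lambda=2^{q^5}$. By Lemma 3.4, each $\Delta_a$ has mean at most $2^{q^4}$. Hence $\Pr[b_a>\Lambda^{J+1}]\le(J+1)2^{q^4}/\Lambda$.

Let $g$ be the product of the factors not involving $\psi(a)$. Under the uniform measure, $g$ has mean at most 1, as one sees by integrating out the sites in reverse order. Neither $g$ nor $\bar b_a$ changes when $\psi(a)$ moves within its cluster. Therefore
$$\Pr[\bar b_a<1/\Lambda]=\mathbb E_{\rm unif}\big[g\,\bar b_a\,\mathbf 1(\bar b_a<1/\Lambda)\big]\le1/\Lambda.$$
As $\Lambda^{J+2}\le2^{q^9}$, a union bound over the sites completes the proof. ∎

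Condition the law of $\psi_R$ on the homes of its sites. Let $\mu_R$ be the restriction of this conditional law to typical maps, without renormalizing, and let $\nu_{R,a}$ be its marginal at $a$. Given the homes and all other values, the probability of the value $\psi(a)$ is $b_a/(\bar b_a|X_a|)$. So if $B\subseteq X_a$ is determined by the other values and always has size at most $\theta|X_a|$, then
$$\mu_R(\psi(a)\in B)\le2^{q^9}\theta.\tag{4}$$
In particular, $\nu_{R,a}(z)\le2^{q^{13}}/N$.

Call $R$ *good* if $\mu_R$ has mass at least $1/2$. Let $\mathcal D$ consist of the faces of dimension at most $J$ all of whose subfaces are good. Finally, define the *budget*
$$\beta_{R,a}(z)=10\cdot3^{\dim R}\,\omega(R)\,\nu_{R,a}(z).$$

**Lemma 3.6.** *There is an outcome of $\psi$ for which the following hold.*

(a) *At most $q^{-20}|Y|$ vertices of $Q_n$ have hub sites.*

(b) *For each cluster $X$, at most $(1-\frac1{4q})|X|$ vertices have a bulk site with home $X$.*

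(c) *For each $z$, we have $\sum_{R,a}\beta_{R,a}(z)\le q^{-10}$.*

*Proof.* By Lemma 3.5, a face fails to be good with probability at most $2^{1-q^5/2}$. By Lemma 3.2(c), the expected number of vertices with hub sites is at most $(2^{-J}+3^J2^{1-q^5/2})2^n$. So (a) holds with probability at least $1/2$.

The $2^k$ values $\psi(F^\circ)$ are independent, and each lies in $X$ with probability at most $(1-\frac1{3q})|X|/2^n$. Since $|X|/2^n\ge2^{-q^{12}}$, Hoeffding's inequality and Lemma 3.2(c) give (b) with high probability.

For (c), note that $\mathbb E\,\nu_{R,a}(z)\le\Pr[\psi(a)=z]$. By Lemma 3.4, the sum in (c) has mean at most
$$\sum_{i\ge0}20\cdot9^i\,q^{110(i+1)}\eta^{\max(i,1)}\le q^{-20}.$$
There are at most $2^{k+q^4}$ faces $R$ in the sum, and each contributes at most $2^{2q^{13}-k}$. The squares of these bounds sum to at most $2^{-k/2}$.

Each such face shares a corner with fewer than $2^{q^4}$ others. Color them with $2^{q^4}$ colors so that faces of one color share no corner. The contributions within a color are then independent. By Hoeffding's inequality, their sum exceeds its mean by $2^{-2q^4}$ with probability at most $\exp(-2^{k/4})$. A union bound over the colors and over $z$ proves (c) with high probability. ∎

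### 3.4 Completing the proof

*Proof of Theorem 1.2.* Fix an outcome from Lemma 3.6, and put $\zeta=2^{-m^2}$. Partition the active vertices into *classes*, according to $F_1(x)$ and the $2m^2$ coordinates that follow the blocks. A class has at most $\zeta^22^n$ vertices. By Lemma 3.2(a), every crossing edge lies within a class.

A *group* consists of the odd vertices of one class that have a given site. Membership depends only on parity and the first $km+2m^2$ coordinates, so each nonempty group has size at least $2^{0.9n}$.

We process the classes one at a time, choosing a target for each group. Each processed vertex also receives a *load*. This is a measure on its home, with mass at most 1 and with all atoms at most $1/(\zeta N)$.

**Choosing targets.** Consider a class with $F_1=R\in\mathcal D$. For a non-hub site $a$, call $z\in X_a$ *allowed* if its total load from earlier vertices with face $F_1=R$ and site $a$ is less than $\beta_{R,a}(z)$. For a hub site, call $z\in Y$ allowed if its total load so far is less than $q^{-10}$.

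By Lemma 3.2(b), the vertices not allowed for a non-hub site $a$ have $\nu_{R,a}$-measure at most $1/(10\cdot3^{\dim R})$. So the maps taking only allowed values have $\mu_R$-measure at least $1/2-1/5>1/4$. By Lemma 3.6(a), at most $q^{-10}|Y|$ vertices of $Y$ are not allowed.

Extend each such map by sending every hub site $F^*$ to a uniform allowed neighbor in $Y$ of the image of $F$. There are at least $\pi|Y|/2$ choices. This gives a measure $\mu'$, of mass more than $1/4$, on homomorphisms $\psi'\colon S(R)\to G$. All its one-site marginals are at most $2^{q^{13}}/N$.

For each site $a$, let $Z_a$ be the set of vertices allowed for $a$ that are adjacent to $\psi'(b)$ for every neighbor $b$ of $a$ in $S(R)$. Note that $\psi'(a)\in Z_a$. Call a tuple of vertices *poor for $a$* if fewer than $\zeta N$ of its common neighbors are allowed for $a$. We claim that $\psi'$ can be chosen so that:

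1. $|Z_a|\ge\pi|Y|/2$ for hub sites, and $|Z_a|\ge2^{-2q^9}|X_a|$ for all other sites;
2. for every $a$ and $1\le r\le km$, at most $\zeta2^{2q^{13}}N^r$ of the $r$-tuples of neighbors of $\psi'(a)$ are poor for $a$.

The first bound is automatic for hub sites. A non-hub site has at most one hub neighbor, whose image takes each value with conditional probability at most $2/(\pi|Y|)$. Summing (4) over that value shows that the first bound fails at $a$ with measure at most $(2/\pi)2^{q^9}2^{-2q^9}$.

For the second bound, a fixed poor tuple lies in the neighborhood of $\psi'(a)$ with measure at most $\zeta2^{q^{13}}$. By Markov's inequality, the bound fails for given $a$ and $r$ with measure at most $2^{-q^{13}}$. There are at most $3^{J+1}$ sites, so the total measure of all failures is less than $1/4$. This proves the claim.

Fix such a $\psi'$, and take $Z_a$ as the target of the group with site $a$. Every target has size at least $2^{-q^{13}}N$. The load of an odd vertex is the uniform distribution on its target.

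For an even vertex $w$ with site $a$, place its crossing neighbors independently and uniformly in their targets. There are at most $km$ of them. Let $B_w$ be the set of vertices allowed for $a$ that are adjacent to all their images. These images are neighbors of $\psi'(a)$, so
$$\Pr[|B_w|<\zeta N]\le\zeta2^{(km+2)q^{13}}\le2^{-q}.\tag{5}$$
If $w$ has no crossing neighbor, (5) holds because $B_w\supseteq Z_a$. Define the load of $w$ on $z$ to be
$$\mathbb E\big[\mathbf 1(z\in B_w,\ |B_w|\ge\zeta N)/|B_w|\big].$$
By (5), this load has mass at least $1/2$.

**Embedding the active vertices.** A class adds load at most $\zeta$ to any vertex, and loads for a site go only to vertices allowed for it. There are at most $2\cdot5^k$ pairs $(R,a)$ with $a$ a non-hub site. By Lemma 3.6(c), the final load of every vertex of $G$ is at most
$$q^{-10}+2\cdot5^k\zeta\le2q^{-10}.\tag{6}$$

Let $Q$ be the subgraph of $Q_n$ induced by the active vertices. For even $w$, let $C_w$ consist of the vertices of $B_w$ that are also adjacent to the images of all non-crossing neighbors of $w$ in $Q$. If $|B_w|<\zeta N$ or $|C_w|<|B_w|/2$, set $C_w=\emptyset$ instead.

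A non-crossing neighbor $x$ of $w$ has the same home as $w$, and its image is independent of $B_w$. Compare the first bound in the claim with the clique parameters in Lemma 3.3. It follows that any fixed vertex of this home is non-adjacent to $\phi_0(x)$ with probability at most $4q^52^{-q}$. By (5) and Markov's inequality,
$$\Pr[C_w=\emptyset]\le2^{-q}+8nq^52^{-q}\le n^{-50}.$$
Moreover, $\mathbb E\kappa_w(z)$ is at most twice the load of $w$ on $z$, and $\zeta/2\ge2^{-n/100}$. So (6) verifies the remaining hypotheses of Lemma 3.1. We obtain an embedding of $Q$ that sends every vertex into its home.

**Embedding the rest.** By (6), at most $4q^{-10}|X|$ active vertices have a given cluster $X$ as their home. Together with Lemma 3.6(a) and (b), this shows that each home $X$, including $Y$, is assigned at most $(1-\frac1{5q})|X|$ vertices in all.

Embed the inactive vertices greedily. All neighbors of such a vertex share its home $X$, and together they rule out at most $n2^{-q}|X|<|X|/(5q)$ unused vertices. A choice is therefore always available, and $G$ contains $Q_n$. ∎

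## 4 Concluding remarks

**The exponent.** Let $s(n)$ be the largest integer such that $Q_n$ is $K_s$-good for all $2\le s\le s(n)$. We have shown that $n^c\le s(n)<200n$ for large $n$. Our $c$ is very small, and we have not tried to optimize it. Since a wall contains about an $n^{-1/2}$ fraction of the cube, $c=1/2$ looks like a natural limit of the method. Is $s(n)=n^{1-o(1)}$?

**The independence number.** The bound on independent sets in Theorem 1.2 cannot be dropped. A random graph of density $1/16$ on $32\cdot2^n$ vertices satisfies the degree condition, has independence number $O(n)$, and contains no $Q_n$. It would be interesting to find the largest independence number under which degree $(1+o(1))2^n$ still forces a cube.
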